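# A proof without horospheres of the Wolff-Denjoy theorem in strictly convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Wolff-Denjoy theorem for Kobayashi-nonexpansive self-maps of bounded strictly convex domains, with no assumption on the smoothness of the boundary and without using horospheres. If the iterates had two limit points, the orbit of their midpoint would violate the triangle inequality. The same preliminaries give a short proof of the theorem of Abate and Raissy for weakly convex domains, in a slightly sharper form.

*Mathematics Subject Classification:* 32H50, 32F45, 47H09.

## 0. Introduction

By Schwarz's lemma, a holomorphic self-map of the unit disk $\Delta\subset\mathbb C$ with a fixed point either is conjugate to a rotation or attracts every orbit to that point. The remaining case was settled in 1926 ([W], [D]):

**Theorem 0.1** (Wolff-Denjoy). *If a holomorphic map $f\colon\Delta\to\Delta$ fixes no point, then its iterates tend to a single point of $\partial\Delta$, uniformly on compact sets.*

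This was extended to the ball by Hervé [He], to smooth strongly convex domains by Abate [A], and to all bounded strictly convex domains by Budzyńska [Bu]. Abate and Raissy [AR, Theorem 2.8] gave a shorter proof of Budzyńska's theorem, valid for all maps that do not expand the Kobayashi distance. In a weakly convex domain the iterates need not converge, even when the boundary is smooth and contains no analytic disks [BO]. For arbitrary bounded convex domains, [AR, Theorem 3.11] locates their limit points.

The known proofs for strictly convex domains start from the fact that orbits leave every compact set, and then take two further steps. They trap orbits in arbitrarily small horospheres with a common center, and they show that the closures of these horospheres share only one point. In [AR] the first step is Wolff's lemma, obtained from the fixed points of approximating contractions, and the second rests on the star-shapedness of large horospheres. Huczek and Wiśnicki [HW] obtain the first step from Karlsson's record times [K], geodesics and a diagonal argument, and the second from the convexity of balls. Chandel and Mandal [CM] follow the same two steps using the metric compactification.

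We show that both steps can be omitted. Suppose that the iterates have two limit points, and *start an orbit at their midpoint*. At a time when this orbit is farther from its origin than ever before, consider the ball centered at its current position and passing through its origin. This ball is convex and reaches deeply toward both limit points. It must then contain their midpoint in its interior, which is absurd.

The closest earlier work is [HW], where record times, the motion of points along geodesics and the convexity of balls already appear together. What is new here is the choice of starting point and the resulting argument with one ball, which needs no horospheres, Wolff lemma or diagonal argument.

Section 1 contains the preliminaries. They are known, but we prove them, including the escape of orbits, so that we rely only on the basic properties of the Kobayashi distance and on the theorems of Brouwer and Ascoli-Arzelà. Section 2 proves the main theorem. Section 3 treats weakly convex domains, where horospheres are part of the statement.

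## 1. Preliminaries

Throughout the paper $D\subset\mathbb C^N$ is a bounded convex domain. Closures and cluster points are taken in $\mathbb C^N$.

### *1.1. Euclidean geometry*

We use the notation of [AR].

**Definition 1.1.** The domain $D$ is *strictly convex* if it contains the open segment joining any two distinct points of $\overline D$. A *complex supporting functional* at $x\in\partial D$ is a $\mathbb C$-linear map $\sigma\colon\mathbb C^N\to\mathbb C$ with $\operatorname{Re}\sigma<\operatorname{Re}\sigma(x)$ on $D$. By convexity there is at least one. Put
$$
\begin{aligned}
\operatorname{ch}(x)&=\{y\in\partial D\mid [x,y]\subset\partial D\},\\
\operatorname{Ch}(x)&=\{y\in\overline D\mid \sigma(y)=\sigma(x)\text{ for all complex supporting functionals $\sigma$ at }x\}.
\end{aligned}
$$
For $F\subseteq\partial D$, let $\operatorname{ch}(F)$ and $\operatorname{Ch}(F)$ be the unions of these sets over $x\in F$.

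If $y\in\operatorname{Ch}(x)$, a supporting functional at $x$ is constant on $[x,y]$, so this segment misses $D$. Hence $\operatorname{Ch}(x)\subseteq\operatorname{ch}(x)\subseteq\partial D$. When $D$ is strictly convex, $\operatorname{Ch}(x)=\operatorname{ch}(x)=\{x\}$.

### *1.2. Intrinsic geometry*

Let $k_D$ be the Kobayashi distance of $D$, normalized by $k_\Delta(0,t)=\tanh^{-1}t$, and let $B(z,r)$ be the open $k_D$-ball of center $z$ and radius $r$. The distance $k_D$ induces the Euclidean topology, and holomorphic maps do not increase Kobayashi distances (see [JP]). Since $D$ is convex, $k_D$ can be computed with a single disk [L]:
$$
k_D(z,w)=\inf\{k_\Delta(0,t)\mid 0\le t<1,\ \varphi\in\operatorname{Hol}(\Delta,D),\ \varphi(0)=z,\ \varphi(t)=w\}. \tag{1.1}
$$
We need three standard consequences.

**Lemma 1.2.**

(i) *Every ball $B(z,r)$ is convex.*

(ii) *If $r,s>0$ and $k_D(z,w)<r+s$, then $B(z,r)$ meets $B(w,s)$.*

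(iii) *If $z_j\to x\in\partial D$ and $\sup_j k_D(z_j,w_j)<\infty$, then all cluster points of $\{w_j\}$ lie in $\operatorname{Ch}(x)$. In particular, $k_D$-bounded sets are relatively compact in $D$.*

*Proof.* (i) Given $w_1,w_2\in B(z,r)$, choose disks $\varphi_i$ with $\varphi_i(0)=z$, $\varphi_i(t_i)=w_i$ and $0\le t_i<t<\tanh r$. For $\lambda\in[0,1]$, the disk
$$\zeta\mapsto\lambda\varphi_1(t_1\zeta/t)+(1-\lambda)\varphi_2(t_2\zeta/t)$$
lies in $D$, and sends $0$ to $z$ and $t$ to $\lambda w_1+(1-\lambda)w_2$.

(ii) Choose $\varphi$ and $t$ as in (1.1) with $k_\Delta(0,t)<r+s$. The segment $[0,t]$ is a geodesic of $\Delta$, so it contains a point $\tau$ with $k_\Delta(0,\tau)<r$ and $k_\Delta(\tau,t)<s$. Then $\varphi(\tau)$ lies in both balls.

(iii) Let $\sigma$ be a complex supporting functional at $x$. Then $\ell=\sigma(x)-\sigma$ maps $D$ into the right half-plane, whose Poincaré metric is $|d\zeta|/(2\operatorname{Re}\zeta)\ge|d\zeta|/(2|\zeta|)$. Therefore
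$$|\ell(w_j)|\le e^{2k_D(z_j,w_j)}|\ell(z_j)|\to0,$$
which is the first assertion. Taking $\{w_j\}$ constant shows that no $k_D$-bounded sequence converges to a boundary point. ∎

### *1.3. Dynamics*

**Definition 1.3.** A map $f\colon D\to D$ is *$k_D$-nonexpansive* if $k_D(f(z),f(w))\le k_D(z,w)$ for all $z,w\in D$. Holomorphic self-maps have this property. The *target set* $T(f)$ is the set of all cluster points of all orbits $\{f^n(z)\}$.

In particular, $T(f)$ contains the image of every limit of a subsequence of iterates. Our statements therefore apply to the target set as defined in [AR].

The next lemma combines Całka's theorem [C] with a classical fixed point argument. The covering argument in its proof is due to Gouëzel (see [HW, Theorem 2.1]).

**Lemma 1.4.** *Let $f\colon D\to D$ be $k_D$-nonexpansive and without fixed points, and let $z_n=f^n(z_0)$ be any orbit. Then $k_D(z_0,z_n)\to\infty$. In particular, $T(f)\subseteq\partial D$.*

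*Proof.* Otherwise the orbit has a cluster point $q\in D$. Put $S=\{n\mid z_n\in B(q,2)\}$. By relative compactness, finitely many balls $B(z_i,1)$ cover $\{z_n\mid n\in S\}$. Choose $m$ larger than all these indices $i$ and such that $z_m\in B(q,1)$.

If $n\in S$ and $z_n$ lies in the ball $B(z_i,1)$ of this cover, then
$$k_D(z_{n+m-i},z_m)\le k_D(z_n,z_i)<1,$$
so $n+m-i\in S$. Thus $S$ contains $m$, is infinite, and has gaps of length at most $m$. Since $k_D(z_n,z_{n+1})\le k_D(z_0,z_1)$, the orbit lies in some ball $B(q,\rho)$.

Now consider
$$K=\Bigl\{w\in D\Bigm|\limsup_{n\to\infty}k_D(w,z_n)\le\rho\Bigr\}.$$
This set contains $q$. It is $k_D$-bounded and closed in $D$, hence compact, and it is convex by Lemma 1.2(i). Moreover $f(K)\subseteq K$, because $k_D(f(w),z_{n+1})\le k_D(w,z_n)$. Brouwer's theorem gives a fixed point of $f$, a contradiction. ∎

Call $n$ a *record time* of the orbit if $k_D(z_0,z_m)\le k_D(z_0,z_n)$ for all $m\le n$. By Lemma 1.4, every orbit of a fixed point free nonexpansive map has infinitely many record times. As Karlsson observed [K], at a record time $n$ we have
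$$
k_D(z_m,z_n)\le k_D(z_0,z_{n-m})\le k_D(z_0,z_n)\qquad\text{for all } m\le n. \tag{1.2}
$$

## 2. Strictly convex domains

In a strictly convex domain, Lemma 1.2(iii) says that balls of a fixed radius shrink to a point as their centers approach the boundary:
$$
z_j\to x\in\partial D\quad\Longrightarrow\quad\sup_{w\in B(z_j,r)}\|w-x\|\to0\quad\text{for every }r>0. \tag{2.1}
$$
We can now prove the main theorem.

**Theorem 2.1** ([Bu], [AR, Theorem 2.8]). *Let $D\subset\mathbb C^N$ be a bounded strictly convex domain, and let $f\colon D\to D$ be a $k_D$-nonexpansive (for instance, holomorphic) map without fixed points. Then there is $x\in\partial D$ such that $f^n\to x$ uniformly on compact subsets of $D$.*

*Proof.* The set $T(f)$ is nonempty and lies in $\partial D$. Any two orbits stay at bounded distance from each other, so by (2.1) every orbit clusters at every point of $T(f)$.

Suppose that $T(f)$ contains two points $x\ne y$. By strict convexity $z_0=\frac12(x+y)$ belongs to $D$. Let $z_n=f^n(z_0)$ be its orbit. This orbit clusters at $x$ and at $y$, so (2.1) gives indices $a$ and $b$ such that
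$$
\tfrac12(u+v)\in B(z_0,1)\qquad\text{for all }u\in B(z_a,2)\text{ and }v\in B(z_b,2).
$$
Take a record time $n\ge a,b$ with $r=k_D(z_0,z_n)>1$. By (1.2), both $z_a$ and $z_b$ are at distance at most $r$ from $z_n$. By Lemma 1.2(ii), the ball $B(z_n,r-1)$ then contains a point $u\in B(z_a,2)$ and a point $v\in B(z_b,2)$. Being convex, it contains $w=\frac12(u+v)$. Hence
$$
r=k_D(z_0,z_n)\le k_D(z_0,w)+k_D(w,z_n)<1+(r-1)=r,
$$
a contradiction.

So $T(f)$ is a single point $x$, and every orbit converges to $x$. Since $f^n(B(z,R))\subseteq B(f^n(z),R)$, the convergence is uniform on every ball by (2.1). ∎

**Remark 2.2.** The proof works for any distance on a bounded strictly convex domain in $\mathbb R^N$ that induces the Euclidean topology, has convex and relatively compact balls, and satisfies Lemma 1.2(ii). Indeed, (2.1) follows from these properties. If points $w_j\in B(z_j,r)$ converged along a subsequence to $y\ne x$, the midpoints $\frac12(z_j+w_j)\in B(z_j,r)$ would converge to a point of $D$. That subsequence of $\{z_j\}$ would then be bounded, and could not tend to $\partial D$. We thus also recover [HW, Theorem 4.5], which includes the case of the Hilbert metric.

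## 3. Weakly convex domains

Without strict convexity the conclusion is expressed through the following sets (see [Bu], [AR]).

**Definition 3.1.** A sequence $\mathbf x=\{x_\nu\}\subset D$ converging to $x\in\partial D$ is a *horosphere sequence* at $x$ if $k_D(z,x_\nu)-k_D(p,x_\nu)$ converges for all $z,p\in D$. The *sequence horosphere* of pole $p\in D$ and radius $R>0$ is
$$
G_p(x,R,\mathbf x)=\Bigl\{z\in D\Bigm|\lim_{\nu\to\infty}\bigl[k_D(z,x_\nu)-k_D(p,x_\nu)\bigr]<\tfrac12\log R\Bigr\}.
$$

Abate and Raissy construct $f$-invariant sequence horospheres, and then treat holomorphic and nonexpansive maps separately. Invariance is not needed: it suffices that each horosphere come within bounded distance of all points of one orbit. This follows from (1.2) and Lemma 1.2(ii), in the spirit of [HW, Lemma 3.1].

**Theorem 3.2.** *Let $D\subset\mathbb C^N$ be a bounded convex domain, and let $f\colon D\to D$ be a $k_D$-nonexpansive (for instance, holomorphic) map without fixed points. Then any orbit of $f$ has a subsequence $\mathbf x$ which is a horosphere sequence at some $x\in\partial D$ and satisfies, for every $p\in D$,*
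$$
T(f)\subseteq\bigcap_{z\in D}\operatorname{Ch}\bigl(\overline{G_z(x,1,\mathbf x)}\cap\partial D\bigr)=\bigcap_{R>0}\operatorname{Ch}\bigl(\overline{G_p(x,R,\mathbf x)}\cap\partial D\bigr).
$$
*The same holds with $\operatorname{ch}$ in place of $\operatorname{Ch}$.*

*Proof.* Let $z_n=f^n(z_0)$ be the given orbit. The functions $k_D(\cdot,z_n)-k_D(z_0,z_n)$ are 1-Lipschitz and vanish at $z_0$. By Lemma 1.4 and the Ascoli-Arzelà theorem, there are record times $n_\nu\to\infty$ such that $x_\nu=z_{n_\nu}$ converges to some $x\in\partial D$, and
$$h_\nu=k_D(\cdot,x_\nu)-k_D(z_0,x_\nu)$$
converges uniformly on compact sets to a function $h$. Thus $\mathbf x=\{x_\nu\}$ is a horosphere sequence. Writing $H_t=\{h<t\}$, we have $G_p(x,R,\mathbf x)=H_{h(p)+\frac12\log R}$.

Fix $c>0$ and $m\in\mathbb N$. For large $\nu$, (1.2) and Lemma 1.2(ii) show that $B(z_m,c+1)$ meets $B(x_\nu,k_D(z_0,x_\nu)-c)$. In other words, $h_\nu<-c$ somewhere in $B(z_m,c+1)$. This ball is relatively compact, so in the limit we obtain a point $w_m\in D$ with
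$$
k_D(z_m,w_m)\le c+1\qquad\text{and}\qquad h(w_m)\le-c. \tag{3.1}
$$
In particular $\inf h=-\infty$. Since $H_t$ increases with $t$, both intersections in the statement equal $\bigcap_{t\in\mathbb R}\operatorname{Ch}(\overline{H_t}\cap\partial D)$, and likewise for $\operatorname{ch}$.

Now let $t\in\mathbb R$ and $y\in T(f)\subseteq\partial D$, say $y=\lim_j f^{m_j}(z)$. Use (3.1) with $c>\max\{0,-t\}$. After passing to a subsequence, $w_{m_j}$ converges to some $y'\in\overline{H_t}$, and
$$k_D\bigl(f^{m_j}(z),w_{m_j}\bigr)\le k_D(z,z_0)+c+1.$$
Lemma 1.2(iii) gives $y'\in\partial D$. Applied again with the two sequences interchanged, it gives $y\in\operatorname{Ch}(y')\subseteq\operatorname{ch}(y')$, as required. ∎

**Remark 3.3.** Theorem 3.2 contains [AR, Theorem 3.11], where the version with $\operatorname{Ch}$ is stated only for holomorphic maps. It also shows that the center $x$ can be taken in $T(f)$. We do not claim that these horospheres are $f$-invariant.
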